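\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aaff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mbar}{\overline{M}}
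\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Mfbar}{\overline{\mathfrak{M}}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Zf}{\mathfrak{Z}}
\newcommand{\gh}{\overline{\mathcal{M}}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\Cl}{\operatorname{\mathsf{Cl}}}
\newcommand{\Pic}{\operatorname{\mathsf{Pic}}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dlog}{\operatorname{dlog}}
\begin{document}

\title{Cycles on logarithmic mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational Chow groups, in every codimension, of the space of genus zero stable logarithmic maps to projective space relative to any set of coordinate hyperplanes. They are spanned by decorated boundary strata, and we list all the relations. For one hyperplane we construct a basis, identify the Chow groups with homology, and present the cohomology ring as a quotient of that of the Kontsevich space. With two hyperplanes, odd cohomology can appear. For divisors we work over the integers: we give a basis of the class group and, when the hyperplanes contain a common line, identify the Picard group with that of the Kontsevich space.
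\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent Let $\PP^r$ be complex projective space with coordinates $z_1,\ldots,z_k,y_1,\ldots,y_s$, where $r,k\geqslant 1$ and $s=r+1-k\geqslant 0$. Put $H_j=V(z_j)$ and $D=H_1+\ldots+H_k$. Choose $n,d\geqslant 1$ and tangency vectors $\alpha_1,\ldots,\alpha_n\in\N^k$ with sum $(d,\ldots,d)$. If $s=0$ we assume that each $\alpha_i$ has a zero entry. We study cycles on the space
\[ \Mbar=\Mbar_{0,\alpha}(\PP^r|D)\]
of genus zero stable logarithmic maps \cite{GS,Ch,AC}. This is a proper Deligne--Mumford stack with toric singularities. Forgetting logarithmic structures gives a finite representable morphism to the Kontsevich space \cite{GS,Wi},
\[ \nu\colon \Mbar\to K=\Mbar_{0,n}(\PP^r,d).\]

Kennedy-Hunt, Nabijou, Shafi and Zheng \cite{KNSZ} treated divisors with rational coefficients, for $k=1$, $r\geqslant 2$ and $n\geqslant 3$. They found a basis of the class group, showed that piecewise-linear functions span the Picard group, and proved that all boundary relations are WDVV relations. They asked for a description of those functions, and for extensions to several hyperplanes, to higher codimension and to integer coefficients (Problems 0.1, 0.3, 0.4 and 0.5 there). We take up these four questions.

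Chow groups $\CH$ and (co)homology groups $\HH$ have rational coefficients, and $\CH^c$ refers to cycles of codimension $c$. The groups $\Cl$ and $\Pic$ are the integral ones of the stack.

\subsection{Chow groups} The strata of $\Mbar$ are indexed by types $\tau$ of tropical map to $\R^k_{\geqslant 0}$. Capping a closed stratum with a polynomial $\gamma$ in cotangent, evaluation and kappa classes gives a \textbf{decorated stratum class} $[\tau,\gamma]$.

\begin{customthm}{X}[Theorem~\ref{thm: presentation}]\label{thm: X}
For all $r,k,n,d$ and $\alpha$, the decorated strata classes span $\CH_\star(\Mbar)$. The relations \eqref{R1}, \eqref{R2} and \eqref{R3} of Section~\ref{sec: relations} span all linear relations between them. The cycle class map identifies $\CH_j(\Mbar)$ with the lowest weight part of $\HH_{2j}(\Mbar)$.
\end{customthm}

The relations are explicit finite sums. The family \eqref{R1} includes the WDVV relations at every vertex, and \eqref{R2} is a recursion for the kappa classes. Only \eqref{R3} involves $r$, and it begins in codimension $s$. So $\CH^c(\Mbar)$ is independent of $r$ once $r\geqslant c+k$.

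\subsection{One hyperplane} Let $k=1$ and $D=H$. Call a vertex of a type \textbf{ground} if it maps to $0\in\R_{\geqslant 0}$, and \textbf{raised} otherwise. A type is \textbf{bipartite} if every edge joins a ground vertex to a raised one; its dimension is then the number of raised vertices. Put
\[ B_\tau=\prod_{v\text{ raised}}\Mbar_{0,n_v}(H,d_v)\times\prod_{v\text{ ground}}\Mbar_{0,n_v}\times H^{g(\tau)}.\]
Here $n_v$ and $d_v$ are the valence and degree of $v$, the spaces $\Mbar_{0,1}$ and $\Mbar_{0,2}$ are points, and $g(\tau)$ counts the legs of positive tangency on ground vertices.

The boundary divisors of $K$ are the images of the gluing maps
\[ \iota_\Delta\colon\Delta=\Mbar_{0,A\cup\bullet}(\PP^r,d_A)\times_{\PP^r}\Mbar_{0,A^c\cup\bullet}(\PP^r,d-d_A)\to K.\]
Write $\eta_i$ and $\eta_\bullet$ for the hyperplane class evaluated at a marking and at the node. Let $I_\alpha\subseteq\HH^\star(K)$ be the ideal generated by
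\[ \eta_i^r\quad\text{for }\alpha_i>0,\qquad\qquad \iota_{\Delta\star}\big(\eta_\bullet^r\cdot\HH^\star(\Delta)\big)\quad\text{for } d_A\neq\textstyle\sum_{i\in A}\alpha_i.\]

\begin{customthm}{Y}[Theorems~\ref{thm: basis} and \ref{thm: ring}]\label{thm: Y}
Let $k=1$. Then $\Mbar$ has no odd homology and $\CH_j(\Mbar)=\HH_{2j}(\Mbar)$. There are canonical isomorphisms
\[ \CH^c(\Mbar)\cong\bigoplus_{\tau\text{ bipartite}}\HH^{2c-2\dim\tau}(B_\tau)^{\Aut\tau},\qquad\qquad \HH^\star(\Mbar)\cong\HH^\star(K)/I_\alpha,\]
the second being the ring isomorphism induced by $\nu^\star$.
\end{customthm}

The ring $\HH^\star(K)$ is described in \cite{MM}, and the Betti numbers on the right of the first formula can be read off from \cite{GP}. The restriction to one hyperplane is necessary: for every $2\leqslant k\leqslant r-1$ we exhibit a space $\Mbar$ with odd cohomology (Proposition~\ref{prop: odd}).

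\subsection{Class and Picard groups} Let $N(\alpha)$ be the number of boundary divisors of $\Mbar$. Let $\varepsilon$ be the number of $\alpha_i$ with no zero entry if $k=r$, and let $\varepsilon=0$ otherwise.

\begin{customthm}{Z}[Theorems~\ref{thm: class} and \ref{thm: Picard}]\label{thm: Z}\
\begin{enumerate}[(i)]
\item If $n\geqslant 3$ then $\Cl\Mbar$ is generated by boundary divisors and has rank $N(\alpha)-\binom{n-1}{2}-k+2-\varepsilon$. If also $k\leqslant r$, an explicit set of boundary divisors is a $\Z$-basis.
\item If $k\leqslant r-1$ then $\nu^\star\colon\Pic K\to\Pic\Mbar$ is an isomorphism. In particular the Picard rank is $(d+1)2^{n-1}-\binom n2$, whatever the tangencies.
\end{enumerate}
\end{customthm}

For $k=1$ and $r\geqslant 2$, part (i) is an integral form of \cite[Theorem~Y]{KNSZ}, and part (ii) computes the group for which \cite[Theorem~Z]{KNSZ} gives a spanning set.

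\subsection{Strategy} We do not use test curves. As in the proof of \cite[Theorem~X]{KNSZ}, we view $\Mbar$ as an open subset of a vector bundle over an Artin stack. A genus zero argument of Ranganathan and Wise \cite{RW} gives toric charts for this stack.

We compute its Chow groups one stratum at a time, showing that all relations come from units on strata. This method is modelled on Bae and Schmitt's extension \cite{BS} of Keel's theorem \cite{Ke} to prestable curves, and on Totaro's treatment of linear varieties \cite{To}. We then remove the maps with basepoints, much as Pandharipande does for smooth source curves in \cite{PaGr}. For the full toric boundary, $\Mbar$ was described in \cite{Ra}.

Theorem~\ref{thm: Y} rests on Oprea's Bia\l ynicki-Birula decomposition of $K$ \cite{Op}. He related the cell closures to Gathmann's spaces of relative maps \cite{Ga}, and for $k=1$ the image of $\nu$ is such a space. We show that $\nu$ is a rational homology equivalence onto its image, although it need not be injective. The opposite cells then give the ideal $I_\alpha$. The example with odd cohomology exploits a tropical obstruction to lifting stable maps, of the kind studied by Nabijou and Ranganathan \cite{NR}.

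Theorem~\ref{thm: Z} follows from the charts and a calculation of units. Cartier divisors on a related space with the same kind of singularities were studied in \cite{NWZ}.

\subsection{Outlook} Some questions remain open. We do not treat integral cycles of codimension at least two. For $k\geqslant 2$ we obtain a presentation of the Chow groups in all codimensions, but no basis in general and no formula for the Betti numbers. For $k\geqslant r$ the map $\nu^\star$ on Picard groups can have a kernel, and we do not compute the integral Picard group.

\subsection{Outline} Section~\ref{sec: strata} constructs the charts and compares $\Mbar$ with its image in $K$. Sections~\ref{sec: chow}, \ref{sec: cells} and \ref{sec: divisors} prove Theorems~\ref{thm: X}, \ref{thm: Y} and \ref{thm: Z} respectively.

\section{Strata}\label{sec: strata}

\subsection{Tropical moduli} A \textbf{weighted tree} $\Gamma$ has legs $1,\ldots,n$ and vertex degrees $d_v\in\N$ summing to $d$, and its vertices of degree zero are at least trivalent. There are finitely many weighted trees. A \textbf{flag} is a leg or half of an edge. We write $a\in v$ if $a$ is a flag at $v$, and $\bar a$ for the other half of an edge. Since $\Gamma$ is a tree, there are unique \textbf{slopes} $m_a\in\Z^k$ with
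\begin{equation}\label{eqn: balancing}
m_a=\alpha_i\text{ for the $i$th leg},\qquad m_{\bar a}=-m_a,\qquad \sum_{a\in v}m_a=(d_v,\ldots,d_v).
\end{equation}

Let $E$ be the set of edges. Give $\R^E\times\R^k$ coordinates $\ell_e$ and $h=(h^1,\ldots,h^k)$. Define \textbf{heights} $h_v=(h_v^1,\ldots,h_v^k)$ by setting $h_v=h$ at the vertex carrying the first leg, and $h_w=h_v+\ell_em_a$ for each edge $e=\{a,\bar a\}$ with $a\in v$ and $\bar a\in w$. The inequalities $\ell_e\geqslant 0$ and $h_v^j\geqslant 0$ define a strictly convex cone of full dimension,
\[\sigma_\Gamma\subseteq\R^E\times\R^k,\]
with lattice $\Z^E\times\Z^k$. A \textbf{type} is a weighted tree $\Gamma$ together with a face $\tau$ of $\sigma_\Gamma$ on which no $\ell_e$ vanishes identically. The remaining faces of $\sigma_\Gamma$ are types on contractions of $\Gamma$.

A \textbf{contraction} $\rho\to\tau$ is a contraction of trees identifying $\tau$ with a face of $\rho$. We write $\rho\succ\tau$ for a contraction with $\dim\rho=\dim\tau+1$, taken up to isomorphism over $\tau$. Its automorphism group is $\Aut(\rho/\tau)$, and $\nn_{\rho/\tau}$ is the primitive generator of the ray $\rho/\tau$.

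A vertex $v$ of $\tau$ is \textbf{deep} if no $h_v^j$ vanishes identically on $\tau$. A flag $a\in v$ is \textbf{deep} if, for each $j$, either $h^j_v\not\equiv 0$ on $\tau$ or $m_a^j>0$. These will be the components and special points mapping into $H_1\cap\ldots\cap H_k$.

\subsection{Toric charts} Let $\Pf$ be the stack of prestable rational curves $(C,x_1,\ldots,x_n)$ with a line bundle $L$ whose multidegree makes the dual graph a weighted tree. It is smooth and of finite type. It is a global quotient stack, because $\omega_C(\sum x_i)\otimes L^3$ is ample. Each such $L$ is globally generated with $H^1(C,L)=0$. Hence $\Ecal=\pi_\star L$ is a vector bundle, where $\pi$ denotes the universal curve, and $K$ is open in $\Ecal^{\oplus r+1}$.

Write $\gh$ for characteristic sheaves. A section $\varphi$ of $\gh^{\mathrm{gp}}$ has an associated line bundle $\OO(\varphi)$, which has a canonical section if $\varphi$ lies in $\gh$. Let $\Mf$ be the stack on fs logarithmic schemes parametrising:
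\begin{itemize}
\item a logarithmic curve $C$ with a line bundle $L$, giving an object of $\Pf$;
\item sections $\mathsf f_1,\ldots,\mathsf f_k$ of $\gh_C$, where $\mathsf f_j$ has slope $\alpha_i^j$ at $x_i$;
\item isomorphisms $\OO_C(\mathsf f_j)\cong L$.
\end{itemize}
These data give sections $z_j$ of $L$. A logarithmic map to $(\PP^r|D)$ consists of the same data and further sections $y_1,\ldots,y_s$, such that the $z_j$ and $y_i$ have no common zero. Since $\Mbar$ represents stable logarithmic maps over fs logarithmic schemes, it is an open substack of the vector bundle
\[\mathcal V=\Ecal^{\oplus s}\to\Mf.\]

Put $N_j=x_1^\star(L\otimes\omega_\pi^{\alpha_1^j})$. Smooth-locally around a point of $\Pf$ with tree $\Gamma$, the divisors of the nodes and the bundles $N_j$ define a smooth morphism $\Pf\to[\Aaff^E/T]$, where $T=\Gm^E\times\Gm^k$.

\begin{proposition}\label{prop: chart}
On such a neighbourhood, $\Mf=\Pf\times_{[\Aaff^E/T]}[U_{\sigma_\Gamma}/T]$, where $U_{\sigma_\Gamma}$ is the affine toric variety of $\sigma_\Gamma$.
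\end{proposition}

\begin{proof}
Let $S$ be a logarithmic scheme mapping to the neighbourhood, so that we have edge lengths $\ell_e\in\gh_S$. There is a unique section $\mathsf g_j$ of $\gh_C^{\mathrm{gp}}$ with slopes $m^j_a$ and value zero on the component containing $x_1$. The degree of $\OO_C(\mathsf f_j)$ on a component is the sum of the outgoing slopes. So by \eqref{eqn: balancing} we must have $\mathsf f_j=\mathsf g_j+\pi^\star h^j$ for some $h^j\in\gh_S^{\mathrm{gp}}$.

The bundle $L\otimes\OO_C(-\mathsf g_j)$ has multidegree zero. It is therefore the pullback of its restriction to $x_1$, which is $N_j$. Thus an isomorphism $\OO_C(\mathsf f_j)\cong L$ is the same as an isomorphism $\OO_S(h^j)\cong N_j$. Finally, $\mathsf f_j$ lies in $\gh_C$ exactly when all its values $h_v^j$ lie in $\gh_S$. As $\gh_S$ is saturated, this says that $(\ell,h)$ sends the dual monoid of $\sigma_\Gamma$ into $\gh_S$. We have described the functor of points of the fibre product.
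\end{proof}

So $\Mf$ is a normal stack, affine over $\Pf$, and stratified by types. Let $\Mf_\tau$ be the stack of points whose type is identified with $\tau$, and let $\Mfbar_\tau$ be the stack of points whose type is equipped with a contraction to $\tau$. In the charts these are given by orbits and orbit closures. We read off the following.
\begin{itemize}
\item The stack $\Mfbar_\tau$ is normal, with a finite map $\xi_\tau$ to $\Mf$. Its dense open subset $\Mf_\tau$ is an $\Aut\tau$-cover of a stratum of codimension $\dim\tau$.
\item Let $\Pf_\Gamma$ be the stack of objects of $\Pf$ whose tree is identified with $\Gamma$. Then $\Mf_\tau\to\Pf_\Gamma$ is a torsor under the torus $T^\tau$ with character lattice $\tau^\perp$. In particular $\Mf_\tau$ is smooth and irreducible.
\item The complement $\Mfbar_\tau\setminus\Mf_\tau$ has one divisor for each $\rho\succ\tau$. This divisor is the image of $\Mfbar_\rho$ under a map of degree $|\Aut(\rho/\tau)|$.
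\item Over $\Mf_\tau$, the section $z_j$ is zero on the component $C_v$ if $h_v^j\not\equiv 0$ on $\tau$. Otherwise its divisor on $C_v$ is $\sum_{a\in v}m_a^jx_a$, and $T^\tau$ scales it by the character $h_v^j$.
\end{itemize}

Let $M_\tau\subseteq\Mbar_\tau$ be the base changes to $\Mbar$. They are irreducible when nonempty. They are nonempty exactly when the $y_i$ can be chosen with no common zero on deep components and deep flags. This always holds for $s\geqslant 2$. For $s=1$ it means that every deep vertex has degree zero, and for $s=0$ that no flag is deep.

\subsection{Forgetting the logarithmic structure} Let $G=\nu(\Mbar)\subseteq K$.

\begin{proposition}\label{prop: image}
The map $\nu_\star\colon\HH_\star(\Mbar)\to\HH_\star(G)$ is an isomorphism.
\end{proposition}

\begin{proof}
The underlying stable map determines the type: it determines $\Gamma$, and $\tau$ is cut out by those $h_v^j$ with $z_j|_{C_v}\neq 0$. So each stratum of $\Mbar$ is the full preimage of its image $G_\tau$. By the five lemma it is enough to compare the Borel--Moore homology of these two spaces.

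The torus $T^\tau$ acts on $M_\tau$, and its orbits are the fibres of the map remembering $(C,L,y)$. The characters $h_v^j$ that vanish on $\tau$ span $\tau^\perp$ rationally, so their common kernel $\Phi\subseteq T^\tau$ is finite. It is the subgroup fixing all the $z_j$. Hence the finite map
\[ M_\tau/(\Phi\rtimes\Aut\tau)\to G_\tau\]
is bijective on coarse spaces, and so is a homeomorphism. Since $\Phi$ lies in a connected group acting on $M_\tau$, it acts trivially on homology. So both $G_\tau$ and the stratum $M_\tau/\Aut\tau$ have homology $\HH_\star(M_\tau)^{\Aut\tau}$.
\end{proof}

\begin{lemma}\label{lem: lifting}
Let $f\in K$ have tree $\Gamma$, and let $\tau$ be a type on $\Gamma$. Suppose that the sections $z_j$ of $f$ vanish as prescribed by $\tau$ in the last item above. For each $j$, choose one vertex $v$ in each connected component of $\{z_j\neq 0\}\subseteq C$. If the resulting forms $h_v^j$ on $\R^E\times\R^k$ are linearly independent, then $f\in G$.
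\end{lemma}

\begin{proof}
Take any point of $\Mf_\tau$ over $(C,L)$. Its sections differ from those of $f$ by one scalar on each component of each $\{z_j\neq 0\}$. By independence, some element of $T^\tau$ corrects all these scalars.
\end{proof}

\section{Generators and relations}\label{sec: chow}

\subsection{Decorated strata} Over $\Mfbar_\tau$ the universal curve is a union of subcurves $\pi_v\colon\Cf_v\to\Mfbar_\tau$, indexed by the vertices of $\tau$, with sections $x_a$ for $a\in v$. Define operational classes
\[\psi_a=c_1(x_a^\star\omega_{\pi_v}),\qquad \eta_a=\eta_{\bar a}=c_1(x_a^\star L),\qquad \kappa_{v,p}=\pi_{v\star}\big(c_1(L)^{p+1}\big).\]
Thus $\kappa_{v,0}=d_v$. Let $R_\tau$ be the polynomial ring over $\Q$ on the symbols $\psi_a$, $\eta_a=\eta_{\bar a}$ and $\kappa_{v,p}$ for $p\geqslant 1$. A contraction $\rho\to\tau$ induces a map $R_\tau\to R_\rho$, which fixes $\psi_a$ and $\eta_a$ and sends $\kappa_{v,p}$ to $\sum_{w\mapsto v}\kappa_{w,p}$. We omit this map from the notation.

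Let $\mathsf S=\bigoplus_\tau(R_\tau)_{\Aut\tau}$ be the sum of the coinvariants, over isomorphism classes of types. Write $[\tau,\gamma]$ for the element given by $\gamma\in R_\tau$. It has codimension $\dim\tau+\deg\gamma$. We send it to $\xi_{\tau\star}(\gamma\cap[\Mfbar_\tau])\in\CH_\star(\Mf)$, and then to $\CH_\star(\Mbar)$ by flat pullback.

\subsection{Relations}\label{sec: relations} The following linear functions are defined compatibly on all types $\rho$ with a contraction to $\tau$:
\begin{itemize}
\item the length $\ell_e$ of an edge $e$ of $\tau$;
\item the height $h_a^j$ of the vertex of $\rho$ carrying a flag $a$ of $\tau$;
\item the distance $\delta_{ab}$ between the vertices of $\rho$ carrying $a$ and $b$, for distinct flags $a,b$ at one vertex of $\tau$.
\end{itemize}
Let $\Lambda_\tau$ be the free abelian group on these symbols. Let $\Lambda_\tau^0$ be the subgroup of elements that vanish as functions on $\tau$. Define $\cc\colon\Lambda_\tau\to R_\tau$ by
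\[\cc(\ell_e)=-\psi_a-\psi_{\bar a},\qquad \cc(h_a^j)=\eta_a+m_a^j\psi_a,\qquad \cc(\delta_{ab})=\psi_a+\psi_b,\]
where $e=\{a,\bar a\}$.

There are three families of relations, each with $\tau$ and $\gamma\in R_\tau$ arbitrary. For $\varphi\in\Lambda_\tau^0$,
\begin{equation}\tag{R1}\label{R1}
[\tau,\gamma\,\cc(\varphi)]=\sum_{\rho\succ\tau}\frac{\varphi(\nn_{\rho/\tau})}{|\Aut(\rho/\tau)|}\,[\rho,\gamma].
\end{equation}
For $a\in v$ and $p\geqslant 1$,
\begin{equation}\tag{R2}\label{R2}
\Big[\tau,\gamma\Big(\kappa_{v,p}-\cc(h_a^1)\kappa_{v,p-1}-\sum_{b\in v}m_b^1\eta_b^p\Big)\Big]=\sum_{\rho\succ\tau}\sum_{w\mapsto v}\frac{(h_w^1-h_a^1)(\nn_{\rho/\tau})}{|\Aut(\rho/\tau)|}\,[\rho,\gamma\,\kappa_{w,p-1}].
\end{equation}
For deep flags $a$ and, when $s\geqslant 1$, for deep vertices $v$,
\begin{equation}\tag{R3}\label{R3}
[\tau,\gamma\,\eta_a^s]=0,\qquad[\tau,\gamma\,\kappa_{v,s-1}]=0.
\end{equation}

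Several known relations are cases of \eqref{R1}. Taking $\varphi=\delta_{ab}+\delta_{a'b'}-\delta_{aa'}-\delta_{bb'}$ gives twice the WDVV relation. Taking $\varphi=h_a^j$ gives a form of Gathmann's formula \cite{Ga}. Taking $\delta_{ab}$ or $h_a^j-h_b^j$ gives the divisor relations of Lee and Pandharipande \cite{LP}.

\begin{theorem}[Theorem~\ref{thm: X}]\label{thm: presentation}
The following maps are isomorphisms:
\[\mathsf S/(\mathrm{R1},\mathrm{R2},\mathrm{R3})\to\CH_\star(\Mbar)\to\bigoplus_jW_{-2j}\HH_{2j}(\Mbar).\]
\end{theorem}

The proof occupies the rest of this section.

\begin{lemma}\label{lem: valid}
The relations \eqref{R1} and \eqref{R2} hold in $\CH_\star(\Mf)$, and are pushed forward from relations on $\Mfbar_\tau$.
\end{lemma}

\begin{proof}
Each $\varphi\in\Lambda_\tau$ defines a line bundle $\OO(\varphi)$ on $\Mfbar_\tau$. We identify it canonically with the product of the bundles $x_a^\star\omega$ and $x_a^\star L$ specified by $\cc(\varphi)$.

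For $\ell_e$, this is the usual description of the smoothing parameter of a node. For $h_a^j$, let $x$ be a logarithmic coordinate at $x_a$ on the branch $a$. There $\mathsf f_j=\pi^\star h_a^j+m_a^j\bar x$, so restricting $\OO(\mathsf f_j)\cong L$ to $x_a$ gives $\OO(h_a^j)\cong x_a^\star(L\otimes\omega^{m_a^j})$. For $\delta_{ab}$, consider the section
\[\frac{dx_a\,dx_b}{(x_a-x_b)^2}\]
of $x_a^\star\omega\otimes x_b^\star\omega$ on the stack of prestable rational curves. It is independent of the coordinate on a smooth curve. Substituting $x_b=t/x_b'$ shows that it has a simple zero along each divisor separating $a$ from $b$, and it has no other zeros or poles. This identifies $\OO(\delta_{ab})$.

If $\varphi\in\Lambda_\tau^0$, then $\OO(\varphi)$ has a canonical trivialisation $u_\varphi$ over $\Mf_\tau$. In the toric charts, $u_\varphi$ has order $\varphi(\nn_{\rho/\tau})$ along the divisor of $\rho$. This proves \eqref{R1}.

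Similarly, $\mathsf f_1-\pi_v^\star h_a^1$ is generically zero on $\Cf_v$, and so defines a rational section of $L\otimes\pi_v^\star\OO(-h_a^1)$. Its order along $x_b$ is $m_b^1$. Since the fibres of $\pi_v$ are reduced, its order along the component $\Cf_w$ over the divisor of $\rho$ is $(h_w^1-h_a^1)(\nn_{\rho/\tau})$. Cap its divisor with $\pi_v^\star\gamma\cdot c_1(L)^p$ and push forward to obtain \eqref{R2}.
\end{proof}

\subsection{Open strata} Let $V_\tau\subseteq R_\tau$ be the rational span of the $\psi_a$ and $\eta_a$. Let $\overline V_\tau$ be its quotient by the span of $\cc(\Lambda_\tau^0)$. If $\varphi\in\Lambda^0_\tau$ and $\cc(\varphi)=0$, then $u_\varphi$ is a unit on $\Mf_\tau$.

\begin{lemma}\label{lem: open}\
\begin{enumerate}[(i)]
\item The space $\Sym^p\overline V_\tau$ maps onto $\CH^p(\Mf_\tau)$, and isomorphically onto $W_{2p}\HH^{2p}(\Mf_\tau)$.
\item The space $\operatorname{gr}^W_{2p}\HH^{2p-1}(\Mf_\tau)$ is spanned by the classes $\gamma\cdot\dlog u_\varphi$, where $\gamma\in\Sym^{p-1}V_\tau$ and $\varphi\in\Lambda_\tau^0$ satisfies $\cc(\varphi)=0$.
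\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\to\Mf_\tau$ be the torus torsor of framings: a nonzero tangent vector at each flag, and a nonzero vector of $L$ at each special point. Every $u_\varphi$ becomes a unit on $Y$, of weight $\cc(\varphi)$. We build $Y$ in three steps.

First choose the smooth curves $C_v$ with their tangent vectors. If $v$ has $m$ flags, the moduli space is $B\Ga$ for $m=1$, is $\Gm$ for $m=2$, and is $M_{0,m}\times\Gm^m$ for $m\geqslant 3$. The units $u_{\delta_{ab}}$ span its $\HH^1$. Indeed, for $m=2$ this unit is the coordinate. For $m\geqslant 3$, ratios of these units give the squares of all cross-ratios and of coordinates on the tangent lines.

Next choose the framed line bundle. This can be done independently on each $C_v$, since the framings glue the pieces uniquely. The isomorphism $L|_{C_v}\cong\OO(\sum m_a^1x_a)$ is unique up to a scalar. So the choices form a torus, with coordinates the ratios of framings. These ratios are the units $u_{h_a^1-h_b^1}$ for $a,b\in v$.

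Finally choose a point of the $T^\tau$-torsor. It is trivialised by the $u_\varphi$ with $\varphi\in\tau^\perp$ a combination of the $\ell_e$ and $h^j$.

So $Y$ is a product of copies of $B\Ga$, spaces $M_{0,m}$ and a torus. Apart from the copies of $B\Ga$, which affect neither Chow groups nor cohomology, it is the complement of a hyperplane arrangement. Hence $\CH^\star(Y)=\Q$, and it follows that $V_\tau$ generates $\CH^\star(\Mf_\tau)$. Also $\HH^\star(Y)$ is generated by $U=\HH^1(Y)$ \cite{Br}, so $\HH^q(Y)$ is pure of weight $2q$. We have seen that the $\dlog u_\varphi$ span $U$.

Consider the spectral sequence of the torsor,
\[E_2^{2p,q}=\Sym^pV_\tau\otimes\HH^q(Y)\Rightarrow\HH^{2p+q}(\Mf_\tau),\qquad d_2(\dlog u_\varphi)=\pm\cc(\varphi).\]
The term $E_2^{2p,q}$ has weight $2p+2q$, so all later differentials vanish. Thus $W_{2p}\HH^{2p}=E_3^{2p,0}=\Sym^p\overline V_\tau$, proving (i).

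The space in (ii) is $E_3^{2p-2,1}$. Write $U=U_0\oplus U_1$, where $U_0$ is the kernel of $d_2\colon U\to V_\tau$. By exactness of the Koszul complex of $U_1\subseteq V_\tau$, every $d_2$-cycle in $\Sym V_\tau\otimes U$ lies in $\Sym V_\tau\otimes U_0$ modulo the image of $\Sym V_\tau\otimes\wedge^2U_1$. Since $U_0$ is spanned by the $\dlog u_\varphi$ with $\cc(\varphi)=0$, this proves (ii).
\end{proof}

\subsection{Excision} For a quotient stack $Y$, write $\HH_\star(Y)$ for Borel--Moore homology, defined by finite-dimensional approximation \cite{EG}. Put $\WW(Y)=\bigoplus_jW_{-2j}\HH_{2j}(Y)$. We use the standard consequences of mixed Hodge theory \cite{De}, as in \cite{To}. For $Z\subseteq Y$ closed, the sequence
\[\bigoplus_j\operatorname{gr}^W_{-2j}\HH_{2j+1}(Y\setminus Z)\xrightarrow{\partial}\WW(Z)\to\WW(Y)\to\WW(Y\setminus Z)\to 0\]
is exact. Pullback along an affine bundle is bijective on $\WW$, and pushforward along a projective surjection is surjective on $\WW$.

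\begin{proposition}\label{prop: Artin}
The maps $\mathsf S/(\mathrm{R1},\mathrm{R2})\to\CH_\star(\Mf)\to\WW(\Mf)$ are isomorphisms.
\end{proposition}

\begin{proof}
Let $\Mf^c$ be the union of the strata of codimension at least $c$. Let $\mathsf P^c$ be the span of the $[\tau,\gamma]$ with $\dim\tau\geqslant c$, modulo those relations \eqref{R1} and \eqref{R2} with $\dim\tau\geqslant c$. By Lemma~\ref{lem: valid} there is a map $\mathsf P^c\to\CH_\star(\Mf^c)$. It is surjective by Lemma~\ref{lem: open}(i) and excision. We prove by descending induction on $c$ that $\mathsf P^c\to\WW(\Mf^c)$ is bijective. For large $c$ both sides are zero.

Let $\overline R_\tau$ be the quotient of $R_\tau$ by the left sides of \eqref{R1} and \eqref{R2}. The latter eliminate the kappa classes, so $\overline R_\tau$ is a quotient of $\Sym\overline V_\tau$. Lemma~\ref{lem: open}(i) then shows that $\overline R_\tau\to\WW(\Mf_\tau)$ is bijective. We have a commutative diagram with exact rows
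\[
\begin{array}{ccccccc}
\mathsf P^{c+1}&\to&\mathsf P^c&\to&\bigoplus_{\dim\tau=c}(\overline R_\tau)_{\Aut\tau}&\to&0\\[2pt]
\downarrow&&\downarrow&&\downarrow&&\\[2pt]
\WW(\Mf^{c+1})&\to&\WW(\Mf^c)&\to&\bigoplus_{\dim\tau=c}\WW(\Mf_\tau)_{\Aut\tau}&\to&0
\end{array}
\]
in which the outer vertical maps are bijective. It remains to show that the image of $\partial$, viewed in $\mathsf P^{c+1}$, maps to zero in $\mathsf P^c$.

By Poincar\'e duality and Lemma~\ref{lem: open}(ii), this image is spanned by the classes $\xi_{\tau\star}\partial(\gamma\cdot\dlog u_\varphi)$ with $\dim\tau=c$ and $\cc(\varphi)=0$. Since $\gamma$ extends to $\Mfbar_\tau$, such a class equals $\xi_{\tau\star}(\gamma\cap\operatorname{div}u_\varphi)$ up to a constant. This is the right side of a relation \eqref{R1} whose left side is zero.
\end{proof}

\subsection{Basepoints}\label{sec: basepoints} Let $\Zf$ be the locus $z_1=\ldots=z_k=0$ in the universal curve over $\Mf$. Since $L$ is globally generated on fibres, evaluation gives an exact sequence of vector bundles on $\Zf$,
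\[0\to\mathcal B\to\pi^\star\mathcal V\to L^{\oplus s}\to 0.\]
The map $\mathcal B\to\mathcal V$ is projective, with image $\mathcal V\setminus\Mbar$.

\begin{proof}[Proof of Theorem~\ref{thm: presentation}]
The subbundle $\mathcal B$ is cut out by a regular section of $L^{\oplus s}$. Identifying $\WW(\mathcal B)=\WW(\Zf)$ and $\WW(\mathcal V)=\WW(\Mf)$, we obtain an exact sequence
\[\WW(\Zf)\xrightarrow{\ \pi_\star(c_1(L)^s\cap\,-)\ }\WW(\Mf)\to\WW(\Mbar)\to 0.\]
Over $\Mf_\tau$, the locus $\Zf$ is the union of the sections $x_a$ with $a$ deep and the components $\Cf_v$ with $v$ deep. Each $\Cf_v$ is there the union of a section and an affine line bundle. By Lemma~\ref{lem: open}(i) and excision, $\WW(\Zf)$ is therefore spanned by the pushforwards of
\[x_{a\star}(\gamma\cap[\Mfbar_\tau]),\qquad\pi_v^\star(\gamma\cap[\Mfbar_\tau]),\]
for $a$ and $v$ deep and $\gamma\in R_\tau$. Their images in $\WW(\Mf)$ are $[\tau,\gamma\eta_a^s]$ and $[\tau,\gamma\kappa_{v,s-1}]$, the second being zero if $s=0$. With Proposition~\ref{prop: Artin}, this gives $\mathsf S/(\mathrm{R1},\mathrm{R2},\mathrm{R3})\cong\WW(\Mbar)$.

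The same computation in Chow groups shows that these classes are pushed forward from $\mathcal B$, so \eqref{R3} holds in $\CH_\star(\Mbar)$. Finally, $\CH_\star(\Mf)\to\CH_\star(\Mbar)$ is surjective. Hence both maps in the theorem are bijective.
\end{proof}

\section{Cells}\label{sec: cells}

\noindent Until Section~\ref{sec: odd} we take $k=1$, and write $z=z_1$ and $H=H_1$.

\subsection{The flow} Let $\Gm$ act on $\PP^r$ by $t\cdot[z:y]=[z:ty]$. It fixes $H$ and the point $o=[1:0]$. We recall Oprea's description of the induced action on $K$ \cite[Theorem~1 and Sections 1--3]{Op}.

The fixed components $F_\Theta\subseteq K$ are indexed by decorated trees $\Theta$. The vertices are the connected components of $f^{-1}(o)$ and $f^{-1}(H)$. They carry the legs, and the $H$-vertices have degrees $d_v$. The edges are totally ramified covers, of degrees $m_e$, of lines through $o$. The coarse space of $F_\Theta$ is the quotient by $\Aut\Theta$ of that of a product of spaces $\Mbar_{0,m}$, $\Mbar_{0,m}(H,d_v)$ and $H$. These have only even cohomology.

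Let $F_\Theta^+$ and $F_\Theta^-$ be the loci flowing to $F_\Theta$ as $t\to 0$ and as $t\to\infty$. They are affine fibrations over $F_\Theta$. For either sign, $K$ has a filtration by closed subsets whose successive differences are these cells. All the resulting long exact sequences split, for reasons of parity. So if $Y\subseteq K$ is a closed union of cells of one sign, then
\begin{equation}\label{eqn: cells}
\HH_\star(Y)\text{ is even, injects into }\HH_\star(K),\text{ and has dimension }\sum_{F_\Theta\subseteq Y}\dim\HH^\star(F_\Theta).
\end{equation}

The limit of $t\cdot f$ as $t\to 0$ is obtained as follows. Keep the components lying in $H$, and contract the others to $o$. Wherever one of the latter meets $H$, with multiplicity $m$, insert a totally ramified degree $m$ cover of the line joining that point of $H$ to $o$. Then stabilise.

The limit as $t\to\infty$ is similar. Keep the components contracted to $o$, project the others from $o$ to $H$, insert a cover of a line on each of their branches through $o$, and stabilise. To see this, write such a branch as $[1:x^mg(x)]$ with $g(0)\neq 0$. After the substitution $x=t^{-1/m}x'$, its translate tends to $[1:x'^{\,m}g(0)]$.

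\subsection{Balanced trees} Call $\Theta$ \textbf{balanced} if every $H$-vertex $v$ satisfies
\begin{equation}\label{eqn: balanced}
\sum_{i\in v}\alpha_i=d_v+\sum_{e\ni v}m_e.
\end{equation}
Summing over $v$ shows that the legs at $o$-vertices then have tangency zero. The next lemma amounts to Gathmann's description of his spaces \cite{Ga}; compare \cite[Section~3]{Op}.

\begin{lemma}\label{lem: union}
The image $G$ is the union of the cells $F_\Theta^+$ with $\Theta$ balanced.
\end{lemma}

\begin{proof}
Let $f\in F_\Theta^+$. The $H$-vertices of $\Theta$ are the connected components $Q$ of $f^{-1}(H)$, and the $m_e$ are the multiplicities of the branches meeting them. If $f\in G$, then \eqref{eqn: balanced} follows by summing \eqref{eqn: balancing} over $Q$. When $Q$ is a point, it is a marking $x_i$ of multiplicity $\alpha_i$, and \eqref{eqn: balanced} again holds.

Conversely, let $\Theta$ be balanced. Then each isolated point of $f^{-1}(H)$ is a marking $x_i$ of multiplicity $\alpha_i$. In the tree $\Gamma$ of $f$, contract each one-dimensional $Q$ to a vertex. The vanishing orders of $z$ on the other components then solve \eqref{eqn: balancing}, so they equal the slopes.

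Place each one-dimensional $Q$ at a large height with short internal edges, and place the other vertices at height zero. The edges between the two kinds of vertex rise with positive slope, so this defines a point of $\sigma_\Gamma$ with all $\ell_e>0$. Let $\tau$ be the face containing it in its relative interior. Contract the edges of slope zero. The heights of the resulting vertices are independent linear forms, and distinct components of $\{z\neq 0\}$ give distinct vertices. Lemma~\ref{lem: lifting} now shows that $f\in G$.
\end{proof}

A balanced tree $\Theta$ determines a bipartite type $\tau$. Each $o$-vertex becomes a ground vertex, of degree $\sum_{e\ni v}m_e$. Each $H$-vertex that is an isolated point becomes, together with its edge, a leg of positive tangency. The other $H$-vertices become raised vertices. This is a bijection onto the bipartite types with $B_\tau\neq\emptyset$, and $F_\Theta$ has the same coarse space as $B_\tau/\Aut\tau$. The condition $B_\tau\neq\emptyset$ is equivalent to $M_\tau\neq\emptyset$, and is automatic for $r\geqslant 2$.

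\subsection{Basis} For bipartite $\tau$ there is a morphism $b_\tau\colon\Mbar_\tau\to B_\tau$. It records the stable maps to $H$ at raised vertices, the stabilised curves at ground vertices, and the images of the legs of positive tangency on ground vertices.

\begin{theorem}[Theorem~\ref{thm: Y}]\label{thm: basis}
The odd homology of $\Mbar$ vanishes, the cycle class map is bijective, and $\nu_\star\colon\HH_\star(\Mbar)\to\HH_\star(K)$ is injective. The map
\[\bigoplus_{\tau\text{ bipartite}}\HH^\star(B_\tau)^{\Aut\tau}\to\HH_\star(\Mbar),\qquad\gamma\mapsto\xi_{\tau\star}\big(b_\tau^\star\gamma\cap[\Mbar_\tau]\big)\]
is an isomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: image}, Lemma~\ref{lem: union} and \eqref{eqn: cells}, the homology of $\Mbar$ is even and injects into that of $K$. It is therefore pure, and Theorem~\ref{thm: presentation} shows that the cycle class map is bijective.

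Let $\tau$ correspond to $\Theta$. The image of $M_\tau$ in $K$ is the locus in $F_\Theta^+$ where the curve has the fewest nodes. This is open and dense, so $\Mbar_\tau$ is finite over the closure of $F_\Theta^+$. By the description of limits, $b_\tau$ agrees with the retraction $F_\Theta^+\to F_\Theta$ as a map to the coarse space of $B_\tau/\Aut\tau$. This holds on $M_\tau$, and hence on the whole preimage of $F_\Theta^+$.

So $\nu_\star\xi_{\tau\star}(b_\tau^\star\gamma\cap[\Mbar_\tau])$ comes from a class on the closure of $F_\Theta^+$. By the projection formula, that class restricts on $F_\Theta^+$ to a positive multiple of the pullback of $\gamma$. Our map, followed by $\nu_\star$, is thus triangular for the filtration of $G$ by cells, with isomorphisms on the diagonal.
\end{proof}

\begin{example}
Take $r=2$ and $\alpha=(2)$. There are four bipartite types: a single ground vertex, and a raised vertex joined to $0$, $1$ or $2$ ground vertices of degree one. The spaces $B_\tau$ are $\PP^1$, $\Mbar_{0,1}(\PP^1,2)$, $\PP^1\times\PP^1$ and $\PP^1$. Therefore
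\[\sum_c\dim\CH^c(\Mbar)\,q^c=(1+q)+q\big[(1+2q+2q^2+q^3)+(1+q)^2+(1+q)\big]=1+4q+5q^2+3q^3+q^4.\]
\end{example}

\subsection{Cohomology ring}

\begin{theorem}[Theorem~\ref{thm: Y}]\label{thm: ring}
The map $\nu^\star\colon\HH^\star(K)\to\HH^\star(\Mbar)$ is surjective with kernel $I_\alpha$. It is bijective in degrees below $2r$, and not in degree $2r$.
\end{theorem}

\begin{proof}
Surjectivity is dual to the injectivity in Theorem~\ref{thm: basis}. By \eqref{eqn: balancing}, every marking and every branch of a node of a stable map has a slope. Let $Z\subseteq K$ be the closed invariant locus where some special point of nonzero slope maps to $o$. On $G$ all such points map to $H$, so $Z\cap G=\emptyset$.

We claim that $Z$ is the union of the cells $F_\Theta^-$ with $\Theta$ not balanced. If $f\in Z$, then its limit as $t\to\infty$ lies in $Z$. The limit is not in $G$, so its tree is not balanced. If $f\notin Z$, then the limit is not in $Z$ either, because its special points over $o$ are those of $f$, with the same slopes. In the limit, take an $H$-vertex together with the adjacent covers of lines, and sum \eqref{eqn: balancing} over this subcurve. The flags over $o$ contribute nothing, and we obtain \eqref{eqn: balanced}. This proves the claim.

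By \eqref{eqn: cells}, $\HH_\star(Z)$ injects into $\HH_\star(K)\cong\HH^\star(K)$ and has dimension $\dim\HH^\star(K)-\dim\HH^\star(G)$. Its image restricts to zero on $G$, so it is the whole kernel of $\nu^\star$.

Now $Z$ is the image of the disjoint union of the fibres $\ev_i^{-1}(o)\subseteq K$ with $\alpha_i>0$, and the fibres $\ev_\bullet^{-1}(o)\subseteq\Delta$ with $d_A\neq\sum_{i\in A}\alpha_i$. As $\HH_\star(Z)$ is pure, it is spanned by the homology of these fibres. Each evaluation map is smooth and proper, and $\PP^r$ is simply connected. By the global invariant cycle theorem \cite{De}, every class on the fibre is the restriction of a class $\gamma$ on $K$ or $\Delta$. Its pushforward is $\eta_i^r\gamma$ or $\iota_{\Delta\star}(\eta_\bullet^r\gamma)$. So the kernel is $I_\alpha$.

The ideal $I_\alpha$ is zero in degrees below $2r$. It contains the nonzero class $\eta_i^r$ for any $i$ with $\alpha_i>0$.
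\end{proof}

\begin{remark}
For $r\geqslant 2$ it follows that $\dim\CH_1(\Mbar)=\dim\HH^2(K)=(d+1)2^{n-1}-\binom n2$. For $\alpha=(2,0,0)$ this is $9$, while the class group has rank $14$. This corrects a side remark in the introduction of \cite{KNSZ}, which asserts that $\dim\CH_1\geqslant\dim\CH^1$. The degree of a Weil divisor on a curve in the smooth locus need not be invariant under rational equivalence in $\Mbar$. The theorems of \cite{KNSZ} do not depend on that remark.
\end{remark}

\subsection{Odd cohomology}\label{sec: odd}

\begin{proposition}\label{prop: odd}
Let $2\leqslant k\leqslant r-1$. For $n=8$, $d=28$ and suitable $\alpha$, the space $\Mbar$ has nonzero odd cohomology.
\end{proposition}

\begin{proof}
Let $p_1,p_2,q_1,q_2$ be the coordinate points at which $z_1,z_2,y_1,y_2$ respectively are nonzero. Consider maps fixed by the diagonal torus, built from the following chain. We list the first two entries of tangencies and slopes, and put $\alpha_i^j=\alpha_i^1$ for $j\geqslant 3$.
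\[
\begin{array}{c|c|c|l|c}
&\text{image}&\text{degree}&\text{carries}&\text{slope to next}\\\hline
C_1&p_2q_1&1&&(1,1)\\
C_2&q_1&0&\text{a marking }(3,3)&(-2,-2)\\
C_3&q_1q_2&1&&(-1,-1)\\
C_4&q_2&0&\text{two tails of degree 2, each marked }(1,0)&(1,3)\\
C_5&q_2q_1&1&&(2,4)\\
C_6&q_1&0&\text{a marking }(4,10)&(-2,-6)\\
C_7&q_1q_2&1&&(-1,-5)\\
C_8&q_2&0&\text{two tails of degree 6, each marked }(5,0)&(1,7)\\
C_9&q_2q_1&1&&(2,8)\\
C_{10}&q_1&0&\text{a marking }(3,15)&(-1,-7)\\
C_{11}&q_1p_1&1&&(0,-6)\\
C_{12}&p_1p_2&6&\text{a marking }(6,0)\text{ over }p_2&
\end{array}
\]
The tails are totally ramified covers of the line $q_2q_1$, marked over $q_1$. The curves $C_4$ and $C_8$ are arbitrary stable curves with four special points. These maps form a fixed component $F\subseteq K$ with coarse space $\Mbar_{0,4}\times\Mbar_{0,4}$.

The type of a logarithmic lift must have $h^2=0$ exactly at $C_1$ and $C_{12}$, and $h^1=0$ exactly at $C_{11}$ and $C_{12}$. Suppose that neither $C_4$ nor $C_8$ has a node separating its two neighbours in the chain. We have $h^2<h^1$ at $C_1$, and hence at $C_4$. The next four edges do not increase $h^2-3h^1$, so $h^2<3h^1$ at $C_8$. The next three do not increase $h^2-7h^1$, so $h^2<7h^1=0$ at $C_{11}$. This is impossible.

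Suppose instead that there is such a node. Its edge has slope $(0,1)$. Place $C_1$ at $(1,0)$, give the first edge length $1$, and give this edge length $100$. Make all other edges very short, except the last two in the chain, whose lengths are chosen to end at the origin. Take $h^j$ large for $j\geqslant 3$. This produces the required type. The vanishing orders of $z_1$ and $z_2$ agree with the slopes, and the forms $h^1_{C_{12}}$, $h^2_{C_1}$, $h^2_{C_{12}}$ are independent. So the map lies in $G$ by Lemma~\ref{lem: lifting}.

Each copy of $\Mbar_{0,4}$ has two points with a separating node. Thus the coarse space of $G\cap F$ is
\[(\{0,\infty\}\times\PP^1)\cup(\PP^1\times\{0,\infty\}),\]
a cycle of four lines. This is a connected component of the fixed locus of $G$, and it has $\HH^1\neq 0$. By the localisation theorem \cite[Chapter~3]{AP}, the odd cohomology of a projective variety with a torus action has dimension at least that of its fixed locus. Apply this to the coarse space of $G$, and use Proposition~\ref{prop: image}.
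\end{proof}

\section{Divisors}\label{sec: divisors}

\noindent We return to arbitrary $k$. The boundary divisors of $\Mbar$ correspond to the one-dimensional types $\tau$ with $M_\tau\neq\emptyset$. Let $M\subseteq\Mbar$ be the complement of the boundary.

\subsection{Class group} Let $n\geqslant 3$. On $M$, choose the coordinate $x$ on the curve so that $x_1=\infty$, $x_2=0$ and $x_3=1$. Write
\[z_j=t_j\prod_{i\geqslant 2}(x-x_i)^{\alpha_i^j},\qquad t_1=1.\]
This identifies $M$ with an open subset of $M_{0,n}\times\Gm^{k-1}\times\Aaff^{s(d+1)}$. Its complement is the locus where all of $y_1,\ldots,y_s$ vanish at a marking whose tangency has no zero entry. This has codimension at least two unless $s=1$, when it consists of $\varepsilon$ prime divisors. So $\Cl M=0$, and the units of $M$ modulo constants have the following basis:
\begin{enumerate}[(a)]
\item $x_i-x_{i'}$, for $2\leqslant i<i'\leqslant n$ with $(i,i')\neq(2,3)$;
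\item $t_j$, for $2\leqslant j\leqslant k$;
\item $y_1(x_i)$, if $s=1$ and $\alpha_i$ has no zero entry. For $i=1$ this means the coefficient of $x^d$.
\end{enumerate}
When $s\geqslant 1$ we attach a boundary divisor to each of these units, by giving its type.
\begin{enumerate}[(a)]
\item There are two vertices. One carries exactly the legs $i,i'$ and has degree $\alpha_i^1+\alpha_{i'}^1$. For each $j$, the smaller of the two heights $h^j_v$ is zero.
\item There is one vertex, with $h^j$ its only nonzero height.
\item A vertex at the origin, of degree $d-1$, carries all legs but $i$. It is joined to a vertex $v$ carrying leg $i$. Put $\mu=\min_j\alpha_i^j$. If $\mu=1$ then $d_v=1$. If $\mu>1$ then $d_v=0$, and $v$ is joined to an unmarked vertex of degree one that is not deep.
\end{enumerate}
Each of these types is one-dimensional and has no deep vertex of positive degree.

\begin{theorem}[Theorem~\ref{thm: Z}(i)]\label{thm: class}
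Let $n\geqslant 3$. Then $\Cl\Mbar$ is the free abelian group on the boundary divisors, modulo the divisors of the units (a)--(c). Its rank is $N(\alpha)-\binom{n-1}{2}-k+2-\varepsilon$. If $k\leqslant r$, the boundary divisors other than (a)--(c) form a $\Z$-basis.
\end{theorem}

\begin{proof}
Since $\Mbar$ is normal and proper, there is an exact sequence
\[0\to\OO(M)^\times/\C^\times\to\Z^{N(\alpha)}\to\Cl\Mbar\to\Cl M=0.\]
This gives the first two claims. For the last, we show that the matrix of orders of the units (a)--(c) along the divisors (a)--(c) is triangular, with ones on the diagonal.

The primitive generator of a type (a) has edge length one. So the divisor $x_i=x_{i'}$ of $\Mbar_{0,n}$ pulls back with multiplicity one along it. There $x_i-x_{i'}$ has order one, and the other units (a) have order zero.

A divisor (b) is generically the locus $t_j=0$ in the above coordinates. There $t_j$ has order one, and all the other units have order zero.

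For (c), fix the marked curve and the $t_j$, and take a coordinate $x$ centred at $x_i$. Let $y_1$ have one root at $x=t$, and fix its other roots in general position. Along this arc $y_1(x_i)$ has order one in $t$, and the other units have order zero. Near $x_i$ the map is $[x^{\alpha_i^1}:\ldots:x^{\alpha_i^k}:x-t]$, up to units. Substitute $x=tx'$ and then, if $\mu>1$, substitute $x'=1+t^{\mu-1}x''$. This extends the family to a stable map over $\C[[t]]$, whose special fibre has type (c).

The arc lifts to $\Mbar$, because $\nu$ is finite and representable. It meets the boundary in a stratum of codimension one, where $\Mbar$ is smooth. So along divisor (c), the unit $y_1(x_i)$ has order one and all the other units have order zero.
\end{proof}

For $k=1$ and $r\geqslant 2$ only the units (a) occur. So all boundary relations come from $\Mbar_{0,n}$, even over $\Z$.

\subsection{Picard group} Now let $n\geqslant 1$ and $k\leqslant r-1$, so that $s\geqslant 2$ and every type occurs in $\Mbar$. An integral piecewise-linear function is a collection of integral linear functions on the cones $\sigma_\Gamma$, compatible with contractions and automorphisms. The boundary divisors $\Delta$ of $K$ correspond to weighted trees with one edge. Let $\ell_\Delta$ be the sum of the lengths of those edges for which contracting all other edges gives the tree of $\Delta$.

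\begin{lemma}\label{lem: PL}
The functions $h^1,\ldots,h^k$ and $\ell_\Delta$ form a $\Z$-basis of the integral piecewise-linear functions.
\end{lemma}

\begin{proof}
As $\sigma_\Gamma$ has full dimension in $\R^E\times\R^k$, such a function restricts to it as $\sum_jc_jh^j+\sum_ec_e\ell_e$, for unique integers $c_j$ and $c_e$. Restricting to the face where all lengths vanish shows that $c_j$ does not depend on $\Gamma$. Restricting to the face where all lengths but $\ell_e$ vanish shows that $c_e$ depends only on the resulting tree.
\end{proof}

\begin{theorem}[Theorem~\ref{thm: Z}(ii)]\label{thm: Picard}
If $k\leqslant r-1$, then $\nu^\star\colon\Pic K\to\Pic\Mbar$ is an isomorphism. These groups have rank $(d+1)2^{n-1}-\binom n2$.
\end{theorem}

\begin{proof}
The complement of $K$ in the vector bundle $\Ecal^{\oplus r+1}$ over $\Pf$ has codimension at least $r\geqslant 2$. So $\Pic K=\Pic\Pf$, and we may work with $\Pf$.

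For surjectivity, note that Proposition~\ref{prop: chart} makes $M$ an open subset of the vector bundle $N_1\oplus\ldots\oplus N_k\oplus\Ecal^{\oplus s}$ over the smooth stack $\Pf$. Hence $\Pic\Pf\to\Pic M$ is surjective. Any line bundle on $\Mbar$ therefore differs from a pullback by a Cartier divisor supported on the boundary. On a toroidal embedding, such a divisor is given by an integral piecewise-linear function \cite{KKMS}. By Lemma~\ref{lem: PL} it is enough to consider $\OO(h^j)=N_j$ and $\OO(\ell_\Delta)=\OO(\Delta)$, and both are pullbacks.

For injectivity, suppose that a line bundle on $\Pf$ becomes trivial on $\Mbar$. In the notation of Section~\ref{sec: basepoints} we have $\dim\Zf\leqslant\dim\Mf$, so $\mathcal V\setminus\Mbar$ has codimension at least $s\geqslant 2$. As $\mathcal V$ is normal, the bundle is trivial on $\mathcal V$, and hence on its zero section $\Mf$.

It now suffices to find a section of $\Mf\to\Pf$. Let $\tau$ be the type with a single vertex, which is deep. In each chart $\tau$ is the face $\{0\}\times\R^k_{\geqslant 0}$ of $\sigma_\Gamma$, and the image of $\sigma_\Gamma$ modulo $\tau$ is $\R^E_{\geqslant 0}$. So the orbit closure of $\tau$ maps isomorphically to $\Aaff^E$. Thus $\Mfbar_\tau\to\Pf$ is an isomorphism, and this gives the section.

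The rank of $\Pic K$ is given by \cite[Theorem~2]{Pa}.
\end{proof}

\begin{remark}
The bound on $k$ cannot be improved. If $k\geqslant r$, we may choose $\alpha_1$ with $r$ positive entries. Then $\ev_1$ is constant on $\Mbar$, and $\nu^\star$ kills the nonzero class $\eta_1$.
\end{remark}

\end{document}
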